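\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tf}{T_{\textnormal{fat}}}
\newcommand{\Td}{T_{\textnormal{disc}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{idea}{Idea of the proof}

\title[Fattening and discrepancy]{Fattening and discrepancy of mean curvature flow in all dimensions}
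\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hershkovits and White conjectured that the inner and outer flows of a compact embedded hypersurface in $\RR^{n+1}$ agree until its level set flow fattens. For $n=2$, this follows from the multiplicity one theorem of Bamler and Kleiner. We prove it in every dimension, with no assumption on the singularities, for as long as the inside and the outside of the flow stay connected. More generally, we show that the conjecture can fail only if a complementary region splits into two pieces whose boundaries overlap in a set of positive area. We also prove the conjecture for all hypersurfaces with less than twice the entropy of the round sphere. The main step is to show that a non-fattening flow has no odd junctions at almost every time.
\end{abstract}

\maketitle

\section{Introduction}

A weak solution of an evolution equation is most useful when one can tell whether it is the only one. Let $M\subset\RR^{n+1}$ be a compact, smoothly embedded hypersurface. Its level set flow $t\mapsto F_t(M)$, constructed in \cite{ES1,CGG}, is the largest flow of closed sets that starts at $M$ and avoids smooth flows. Approximating $M$ from the outside or from the inside gives two more weak flows, the outer flow $M(t)$ and the inner flow $M'(t)$. The three agree while the surface is smooth. After a singularity, $F_t(M)$ may acquire an interior \cite{IW}, and then they differ.

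It is conceivable that the flows could also differ without fattening. The set $F_t(M)$ might contain a piece of hypersurface that has the outside of the flow on both of its sides. Such a sheet has no volume. It belongs to the outer flow, where it carries even multiplicity, and it is missing from the inner flow. Hershkovits and White \cite{HW} conjectured that the flows never part in this way:
\begin{quote}
The time at which the inner, outer and level set flows begin to differ is the time at which the level set flow fattens.
\end{quote}
They expected a proof to require much more regularity theory than was then available.

For $n=2$, the conjecture was proved by Bamler and Kleiner \cite{BK} as a consequence of their multiplicity one theorem. That theorem rests on the Gauss--Bonnet formula, as does its later proof in \cite{SWX}, and it is open for $n\ge3$. In higher dimensions, the three flows are known to agree as long as all singularities are multiplicity one cylinders or spheres \cite{HW,CHH,CHHW,BL}. See \cite{Pay} for related conditional results. The conjecture is recorded as open for $n\geq 3$ in \cite{BL}.

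In this paper, we prove the conjecture in all dimensions for as long as the flow does not disconnect. Singularities of any type and multiplicity are allowed. Disconnection is allowed too, unless the two new pieces share a set of positive area at the moment they separate. We also prove the conjecture outright when the entropy of $M$ is less than twice that of the sphere. We fall short of the full conjecture: we do not know how to exclude that one kind of disconnection.

The proof builds on several earlier ideas. Lemma~\ref{restart} is an adaptation of Ilmanen's argument \cite[\S11]{Ilm94} that a non-fattening flow can be restarted from its reduced boundary. Theorem~\ref{contact} is a weak form of the strong maximum principles for singular surfaces in \cite{Sim87,Ilm96,Wic,CHHW}. Its proof uses the concave penalization of Ishii and Lions \cite{IL}, and it is related to the estimate for the distance between two sheets in \cite{BK}. The principle that fattening of a cone is inherited by a flow asymptotic to that cone appears, for isolated singularities, in \cite{CDS}.

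\section{The main result}

Throughout, $n\ge2$ and $M\subset\RR^{n+1}$ is a compact, smoothly embedded hypersurface. Let $u$ be the viscosity solution of the level set equation whose initial value is the signed distance to $M$, positive inside $M$ and truncated at $\pm1$. Thus $F_t(M)=\{u(\cdot,t)=0\}$. As in \cite{HW}, the {\bf outer flow} $M(t)$ and the {\bf inner flow} $M'(t)$ are the time slices of the boundaries of $\{u\ge0\}$ and $\{u\le0\}$ in $\RR^{n+1}\times[0,\infty)$.

\begin{definition}
The {\bf fattening time} and the {\bf discrepancy time} are
\begin{align*}
\Tf&=\inf\{t>0: F_t(M)\text{ has nonempty interior}\},\\
\Td&=\inf\{t>0: M(t),\ M'(t),\ F_t(M)\text{ are not all equal}\}.
\end{align*}
\end{definition}

One always has $\Td\le\Tf$ \cite{HW}. We call $I(t)=\{u(\cdot,t)>0\}$ the {\bf inside} and $O(t)=\{u(\cdot,t)<0\}$ the {\bf outside}. Their connected components are the {\bf chambers} at time $t$. Let
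\[
\Gg_t=\{(x,\tau):\tau\ge t,\ u(x,\tau)\ne0\}.
\]
If $s'<s<\Tf$, then each chamber at time $s$ is joined within $\Gg_{s'}$ to exactly one chamber at time $s'$ (Lemma~\ref{restart}). We say that it {\bf descends} from that chamber.

\begin{definition}\label{wall}
The flow {\bf splits along a wall} at time $s\in(0,\Tf)$ if there are two different chambers $P$ and $Q$ at time $s$ such that
\begin{enumerate}
\item for every $s'<s$, they descend from the same chamber at time $s'$, and
\item $\Hh^n(\overline P\cap\overline Q)>0$.
\end{enumerate}
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $0<T\le\Tf$. If the flow does not split along a wall at any time before $T$, then $T\le\Td$. In particular, if the inside and the outside are connected at all times before $\Tf$, then $\Td=\Tf$.
\end{theorem}

Recall that the {\bf entropy} of a measure $\mu$ is
\[
\lambda(\mu)=\sup_{x_0,\,\tau>0}\,(4\pi\tau)^{-n/2}\int e^{-|x-x_0|^2/4\tau}\,d\mu(x),
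\]
and that $\lambda(\mathbf S^n)>\sqrt2$.

\begin{theorem}\label{entropy}
If $\lambda(M)<2\lambda(\mathbf S^n)$, then $\Td=\Tf$.
\end{theorem}

\begin{remark}
Entropy less than $2$ rules out tangent flows of higher multiplicity. The hypothesis of Theorem~\ref{entropy} does not. The picture to have in mind for Definition~\ref{wall} is a pair of nearly parallel closed sheets, joined by necks, that collapse onto each other at time $s$. We do not know whether this can happen when $n\ge3$.
\end{remark}

Both theorems come from a statement about Brakke flows. We identify integral varifolds with their weight measures, and we write $|\partial^*E|$ for the multiplicity one varifold of the reduced boundary of $E$. Relations between rectifiable sets are meant up to $\Hh^n$-null sets.

For almost every small $s$, the varifolds $|\partial^*\{u(\cdot,t)>s\}|$ form a Brakke flow \cite{ES4}, \cite[\S11]{Ilm94}. Limits of these along sequences $s_j\uparrow0$ and $s_j\downarrow0$ give the {\bf outer} and {\bf inner Brakke flows}. They are integral Brakke flows starting at $M$. Either one, denoted $\mu$, has the following properties.
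\begin{enumerate}
\item[(B1)] $\lambda(\mu_t)\le\lambda(M)$. Hence area ratios and multiplicities are bounded.
\item[(B2)] The spacetime support of $\mu$ is a weak set flow (see Appendix~\ref{wsf}) contained in $\{u=0\}$. If $(x,t)$ is in the support and $r^2<t$, then $\mu_{t-r^2}(\BB(x,Cr))\ge r^n/C$.
\item[(B3)] If $t>0$ and $x\in F_t(M)\cap\overline{O(t)}$, then $(x,t)$ is in the support of the outer Brakke flow. The same holds for $\overline{I(t)}$ and the inner Brakke flow. Consequently $\Hh^n(F_t(M))<\infty$ for $t<\Tf$.
\item[(B4)] For almost every $t<\Tf$, the measure $\mu_t-|\partial^*I(t)|$ is twice an integral varifold.
\end{enumerate}
Properties (B1) and (B2) follow from Huisken's monotonicity formula and \cite[10.7]{Ilm94}. For (B3), note that $u-s_j$ changes sign in any given ball about $x$, at times near $t$, once $j$ is large. The lower bound in (B2) holds uniformly for the approximating flows, so it passes to the limit. The finiteness then follows from (B2) by a covering argument. For (B4), we use White's theorem \cite{Wh09}: if $|\partial^*E_j|\to V$ with locally bounded first variation and $E_j\to E$ in $L^1$, then $V-|\partial^*E|$ is twice an integral varifold. By Fatou's lemma, this applies along a subsequence for almost every $t$.

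We also use the locality of mean curvature \cite{Sch,Men}: if $W\le V$ are integral varifolds with mean curvature in $L^2$, then their mean curvature vectors agree $W$-almost everywhere. In particular, $V-W$ has mean curvature in $L^2$.

\begin{theorem}\label{double}
Suppose that $\Td<T\le\Tf$. Then for one of the two Brakke flows $\mu$, and for all $t$ in a subset of $(0,T)$ of positive measure, there is a bounded set $E$ of finite perimeter such that
\[
\mu_t\ge2\,|\partial^*E|\qquad\text{and}\qquad\Hh^n(\partial^*E\setminus\partial^*I(t))>0.
\]
\end{theorem}

\begin{idea}
Discrepancy without fattening produces a hidden sheet of even multiplicity. Ilmanen's argument shows that half of the hidden part is a varifold with no boundary in the sense of first variation. It could still fail to enclose anything, because it could have triple junctions, or more generally junctions of an odd number of sheets. We show that there would then be a single point near which the flow resembles a motionless junction at every small scale. At such a point, the region $\{|u|<s\}$ contains a tiny ball. A maximum principle shows that the ball doubles in size from each scale to the next, at a rate independent of $s$. Letting $s\to0$, we find that the flow fattens. So the hidden part encloses a region, and tracing that region back in time leads to a wall.
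\end{idea}

\begin{proof}[Proof of Theorem~\ref{double}]
For some $t_0\in(0,T)$, a point $x\in F_{t_0}(M)$ is missing from $M'(t_0)$ or from $M(t_0)$. In the first case, $u\le0$ near $(x,t_0)$. Since $F_{t_0}(M)$ has no interior, $x\in\overline{O(t_0)}$, and we let $\mu$ be the outer Brakke flow. In the second case, $u\ge0$ near $(x,t_0)$, and we let $\mu$ be the inner one. In either case, (B2) and (B3) give a ball that has positive $\mu_t$-measure and is disjoint from $\partial^*I(t)$ for all $t$ slightly less than $t_0$. Thus
\begin{equation}\label{hidden}
\mu_t\text{ is not concentrated on }\partial^*I(t).
\end{equation}

Fix such a $t$ at which $\mu_t$ has mean curvature in $L^2$, and at which (B4), Lemma~\ref{restart}\,(2) and Theorem~\ref{junction} below all apply. This excludes only a null set of times. The integral varifold
\[
W_1=\tfrac12(\mu_t-|\partial^*I(t)|)
\]
has mean curvature in $L^2$. Suppose that we have defined an integral varifold $W_k$, with mean curvature in $L^2$, such that $2^kW_k\le\mu_t$. By Theorem~\ref{junction}, the set where $W_k$ has odd multiplicity is $\partial^*E_k$ for some bounded set $E_k$, possibly empty. If $\partial^*E_k\not\subseteq\partial^*I(t)$, then $E=E_k$ has the required properties. Otherwise, $|\partial^*E_k|$ has mean curvature in $L^2$ by Lemma~\ref{restart}\,(2), and we continue with
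\[
W_{k+1}=\tfrac12(W_k-|\partial^*E_k|).
\]
If the process never stopped, then $W_k$ would vanish for large $k$ by (B1). But then $\mu_t$ would be concentrated on $\partial^*I(t)$, contrary to \eqref{hidden}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Suppose that $\Td<\Tf$, and let $t$ and $E$ be as in Theorem~\ref{double}. The support of $|\partial^*E|$ lies in $F_t(M)$, which has Lebesgue measure zero. So we may take $E$ to be a nonempty bounded open set whose topological boundary is that support. The boundary measure of any such set has entropy at least $\lambda(\mathbf S^n)$. This is the form for compact boundary measures of the theorem of Bernstein and Wang \cite{BW} for $n\le6$, and of Zhu \cite{Zhu} for all $n$. Hence $\lambda(M)\ge\lambda(\mu_t)\ge2\lambda(\mathbf S^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Td<T$, and let $t$ and $E$ be as in Theorem~\ref{double}. Since $\partial^*E\subseteq F_t(M)$, the set $E$ is a union of chambers up to a null set. The chambers form a Caccioppoli partition, because $\Hh^n(F_t(M))<\infty$. So almost every point of $\partial^*E$ lies in the reduced boundaries of exactly two chambers \cite[Theorem 4.17]{AFP}. At points outside $\partial^*I(t)$, the function $u$ has the same sign on both. Hence there are chambers $P_0\ne Q_0$ at time $t$, of the same sign, with $\Hh^n(\overline{P_0}\cap\overline{Q_0})>0$.

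Consider the times $s\in[0,t]$ for which $P_0\times\{t\}$ and $Q_0\times\{t\}$ lie in different components of $\Gg_s$. By Lemma~\ref{restart}\,(1), $t$ is such a time. They form a closed set, because a path in $\Gg_s$ can be pushed into $\Gg_{s+\eps}$. Let $s$ be the least such time, let $\Pp$ and $\Qq$ be the two components of $\Gg_s$, and let $P$ and $Q$ be their slices at time $s$. Then $P$ and $Q$ are different chambers that descend from a common chamber at every earlier time.

If $s=t$, we already know that $\Hh^n(\overline P\cap\overline Q)>0$. Suppose that $s<t$. The sets $\Pp\cap\{|u|\ge1/j\}$ and $\Qq\cap\{|u|\ge1/j\}$ are disjoint weak set flows after time $s$, and they increase to $\Pp$ and $\Qq$. By Theorem~\ref{contact}, $\overline\Pp\cap\overline\Qq$ is a weak set flow after time $s$. It lies in $\{u=0\}$ and is nonempty at time $t$. By (W3) in Appendix~\ref{wsf}, its slice at time $s$ is $\overline P\cap\overline Q$. By (W4), that slice has positive $\Hh^n$ measure.

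Finally, $s>0$, since at time $0$ different chambers of the same sign have disjoint closures. Thus the flow splits along a wall at time $s<T$.
\end{proof}

\begin{lemma}\label{restart}
\begin{enumerate}
\item If $0\le t<\Tf$, then each component of $\Gg_t$ meets time $t$ in exactly one chamber.
\item For almost every $t<\Tf$, the following holds. If $E$ is a bounded set of finite perimeter with $\partial^*E\subseteq\partial^*I(t)$, then $|\partial^*E|$ has mean curvature in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Pp$ is a component of $\Gg_t$, then $\Pp\cap\{|u|\ge\eps\}$ is a weak set flow after time $t$. So $\Pp$ meets time $t$, by (W3).

Let $E$ be a bounded set of finite perimeter with $\partial^*E\subseteq F_t(M)$. Elliptic regularization \cite[\S\S8,\,11]{Ilm94} gives an integral Brakke flow $\mu^E_\tau$ and sets $E_\tau$, for $\tau\ge t$, such that $\mu^E_t=|\partial^*E|$, $E_t=E$, the map $\tau\mapsto E_\tau$ is continuous in $L^1$, and $|\partial^*E_\tau|\le\mu^E_\tau$. In particular,
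\begin{equation}\label{per}
\Per(E_\tau)\le\Per(E)-\int_t^\tau\!\!\int|H|^2\,d\mu^E_\sigma\,d\sigma.
\end{equation}
The support of $\mu^E_\tau$ lies in $F_\tau(M)$ \cite[10.7]{Ilm94}. Hence the indicator function of $E_\tau$ is constant on each component of $\Gg_t$. Taking $E$ to be a bounded chamber proves (1), since only one chamber is unbounded.

For $\tau<\Tf$, it follows that $E_\tau$ is determined by $E$ up to a null set, that $E\mapsto E_\tau$ commutes with symmetric differences, and that $I(t)$ is sent to $I(\tau)$. By \eqref{per}, the function $\tau\mapsto\Per(I(\tau))$ is non-increasing. Let $t$ be a time at which it is differentiable.

Suppose that $\partial^*E\subseteq\partial^*I(t)$, and let $E'=E\sd I(t)$. Then $\Per(E)+\Per(E')=\Per(I(t))$, so
\[
\Per(I(\tau))\le\Per(E_\tau)+\Per(E'_\tau)\le\Per(I(t))-\int_t^\tau\!\!\int|H|^2\,d\mu^E_\sigma\,d\sigma.
\]
Thus $\int|H|^2\,d\mu^E_{\tau_k}$ is bounded along some sequence $\tau_k\downarrow t$. Any limit of the measures $\mu^E_{\tau_k}$ is at least $|\partial^*E|$, by lower semicontinuity, and has mass at most $\Per(E)$. So it equals $|\partial^*E|$. Now (2) follows from Allard's compactness theorem.
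\end{proof}

\section{Odd junctions imply fattening}

In this section we prove the result on which Theorem~\ref{double} depends.

\begin{theorem}\label{junction}
Let $\mu$ be the inner or the outer Brakke flow. For almost every $t<\Tf$, the following holds. If $W\le\mu_t$ is an integral varifold with mean curvature in $L^2$, then the set where $W$ has odd multiplicity is the reduced boundary of a bounded set.
\end{theorem}

We use the notation of Appendix~\ref{mod2}. There, $[V]$ is the mod $2$ chain of a varifold $V$, and $V$ is called {\bf odd} in a ball if, in that ball, $[V]$ is a definite distance from being a boundary. By a {\bf junction} we mean a stationary sum of half-hyperplanes with a common edge $L$. It is an {\bf odd junction} if the number of half-hyperplanes, counted with multiplicity, is odd.

\begin{proof}
Let $t\in(0,\Tf)$ be a time at which $\mu_t$ is integral with mean curvature in $L^2$, and at which the total mass of $\mu$ is differentiable. Shift time so that $t=0$. Suppose that $\partial[W]\ne0$. We will show that the flow fattens at arbitrarily small positive times, which is a contradiction.

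By Brakke's inequality, the formula
\[
\Dd_\tau(\phi)=\mu_0(\phi)-\mu_\tau(\phi)+\int_0^\tau\!\!\int\nabla\phi\cdot H\,d\mu_\sigma\,d\sigma
\]
defines a measure $\Dd_\tau$ that increases with $\tau$ and is at least $\int_0^\tau|H|^2\mu_\sigma\,d\sigma$. Its mass is $O(\tau)$ by our choice of time. Hence
\[
\beta=|H|^2\mu_0+\sum_{k\ge0}2^{7k/4}\,\Dd_{4^{-k}}
\]
is a finite measure, and $\Dd_{r^2}\le4r^{7/4}\beta$ for $r\le1$.

Let $a=n-\frac32$. Call a sequence $(x_j,r_j)$ {\bf admissible} if $r_j\to0$ and
\[
r_j^{-a}\,\beta(\BB(x_j,Rr_j))\to0\qquad\text{for every }R.
\]
Translate by $-x_j$ and dilate by $1/r_j$. The rescaled mean curvatures of $W$ and $\mu_0$ tend to zero locally in $L^2$. So, along a subsequence, these varifolds converge to stationary integral varifolds $V\le V'$. Let $\Ll$ be the set of all pairs $(V,V')$ obtained in this way. It is invariant under translations and dilations, and it is compact by (B1) and a diagonal argument.

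Furthermore, $r_j^{-n}\Dd_{\tau r_j^2}(\BB(x_j,Rr_j))\to0$ for all $\tau$ and $R$. By the definition of $\Dd_\tau$ and the Cauchy--Schwarz inequality, the parabolically rescaled flows therefore converge to $V'$ at every time $\tau\ge0$. Using (B2), we conclude that
\begin{equation}\label{static}
\text{the rescaled supports of $\mu$ converge to $\spt V'\times(0,\infty)$ for $\tau>0$.}
\end{equation}

\begin{claim}\label{exists}
There is a pair $(V,V')\in\Ll$ such that $V$ is odd in $\BB(0,1)$.
\end{claim}

By Lemma~\ref{cubes}, for some $c_0>0$ and all small $\delta$, the grid of side $\delta$ has at least $c_0\delta^{1-n}$ odd cubes. Let $\kappa=1/(4n+8)$. The number of cubes whose centers $q$ satisfy $\beta(\BB(q,\delta^{1-\kappa}))>\delta^{a+\kappa}$ is at most
\[
C\delta^{-a-(n+2)\kappa}=C\delta^{5/4-n}=o(\delta^{1-n}).
\]
Choosing odd cubes that are not among these gives an admissible sequence. Claim~\ref{exists} now follows from Lemma~\ref{continuity}.

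Let $\Theta_\infty(V')$ be the density of $V'$ at infinity. By monotonicity, it is the supremum of all the density ratios of $V'$, so it is lower semicontinuous. Let $\Theta_0$ be its minimum over the pairs in Claim~\ref{exists}. We call a pair that attains the minimum a {\bf minimizing pair}.

\begin{claim}\label{minimal}
If $(V,V')$ is a minimizing pair, then $V'$ is a junction whose edge $L$ meets $\BB(0,1)$, and $V$ is an odd junction with the same edge.
\end{claim}

Let $L$ be the set of points at which $V'$ has density $\Theta_0$. If $L$ is nonempty, then by the monotonicity formula it is an affine subspace, and $V'$ is a cone about each of its points and is invariant along it.

Suppose that $V$ is odd in balls $\BB(q_k,\rho_k)$ with $q_k\to q$ and $\rho_k\to0$. Rescaling these balls to unit size and passing to a limit gives a pair $(\tilde V,\tilde V')\in\Ll$ with $\tilde V$ odd in $\BB(0,1)$. Monotonicity gives $\Theta_0\le\Theta_\infty(\tilde V')\le\Theta(V',q)$, so $q\in L$. Therefore $\partial[V]$ is supported in $L$, by Lemma~\ref{cubes}.

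Now $\partial[V]$ is a nonzero flat chain of dimension $n-1$, so its support has positive $\Hh^{n-1}$ measure \cite{Wh99}. Thus $\dim L\ge n-1$. If $\dim L=n$, then $V$ is a multiple of a hyperplane by the constancy theorem, and is not odd. So $\dim L=n-1$ and $V'$ is a junction. By the constancy theorem again, so is $V$. Since $V$ is odd in $\BB(0,1)$, it is an odd junction and $L$ meets $\BB(0,1)$. This proves Claim~\ref{minimal}.

\begin{claim}\label{points}
There are points $p_j\in\spt\mu_0$ and radii $r_j\to0$ with the following property. If $0<\sigma_j\le r_j$, then $(p_j,\sigma_j)$ is admissible, and every limit pair $(V,V')$ of it is a minimizing pair with $0\in L$.
\end{claim}

Let $(x_j,r_j)$ be an admissible sequence whose limit is a minimizing pair with $0\in L$. By \eqref{oddjunction} and Lemma~\ref{continuity}, $W$ is odd in $\BB(x_j,r_j)$ for large $j$. Since $a<n-1$, we can fix $\theta\le1/8$ such that every $(n-1)$-plane meeting $\BB(0,1)$ contains the centers of at least $\theta^{-a}$ disjoint balls of radius $2\theta$ centered in $\BB(0,3/2)$.

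Given $j$, let $\rho_i=\theta^ir_j$. A {\bf chain} is a finite or infinite sequence $y_0=x_j,\,y_1,\,y_2,\dots$ such that $W$ is odd in each $\BB(y_i,\rho_i)$, and
\[
|y_{i+1}-y_i|\le\tfrac32\rho_i,\qquad
\beta(\BB(y_{i+1},2\rho_{i+1}))\le\theta^a\beta(\BB(y_i,2\rho_i)).
\]
For each $j$, choose a member $y=y_m$ of some chain, and let $\rho=\rho_m$. (The index $m$ may depend on $j$.) For $i\le m$, we have $|y-y_i|\le\frac{12}7\rho_i$, so $\BB(y,\rho_i/4)\subset\BB(y_i,2\rho_i)$. Together with the admissibility of $(x_j,r_j)$, this gives
\begin{equation}\label{decay}
\sup_{\rho\le\sigma\le Rr_j}\sigma^{-a}\beta(\BB(y,\sigma))\to0\quad\text{as $j\to\infty$, for every }R.
\end{equation}
So $(y,\rho)$ is admissible. In the range of \eqref{decay}, the monotonicity formula \cite[\S17]{Sim83} gives
\[
\frac{d}{d\sigma}\,\frac{\mu_0(\BB(y,\sigma))}{\sigma^n}
\ge-\sigma^{-n}\int_{\BB(y,\sigma)}|H|\,d\mu_0\ge-C\sigma^{-3/4}.
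\]
The density ratio of $\mu_0$ in $\BB(y,Rr_j)$ is at most $\Theta_0+o(1)$. Integrating, we see that the same is true in $\BB(y,R\rho)$. Since $W$ is odd in $\BB(y,\rho)$, it follows that
\begin{equation}\label{allminimal}
\text{every limit pair of $(y,\rho)$ is a minimizing pair.}
\end{equation}

We assert that, for large $j$, every finite chain can be extended. If not, apply \eqref{allminimal} to the last members of chains that cannot be extended. By Claim~\ref{minimal}, the limit $V$ is an odd junction whose edge meets $\BB(0,1)$. By \eqref{oddjunction} and Lemma~\ref{continuity}, for large $j$ there are then at least $\theta^{-a}$ points $y'\in\BB(y,\frac32\rho)$ such that $W$ is odd in $\BB(y',\theta\rho)$ and the balls $\BB(y',2\theta\rho)\subset\BB(y,2\rho)$ are disjoint. One of these balls has $\beta$-measure at most $\theta^a\beta(\BB(y,2\rho))$. Its center extends the chain, a contradiction.

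Thus for large $j$ there is an infinite chain. Let $p_j$ be its limit, which lies in $\spt\mu_0$. Given $\sigma_j\le r_j$, choose $m$ with $\theta\rho_m<\sigma_j\le\rho_m$. Since $|p_j-y_m|\le2\rho_m$, the sequence $(p_j,\sigma_j)$ is admissible, and each of its limit pairs is a translate of a dilate of a minimizing pair. For every fixed $k$, the ball $\BB(y_{m+k},\rho_{m+k})$ lies in $\BB(p_j,3\theta^{k-1}\sigma_j)$, and $W$ is odd in it. So the edge $L$ of the limit meets $\BB(0,3\theta^{k-1})$ for every $k$. Hence $0\in L$, which proves Claim~\ref{points}.

\begin{claim}\label{doubling}
There is a $c>0$ such that the following holds for all large $j$, all $s>0$ and all $\sigma\le r_j$. If $|u|<s$ on $\BB(p_j,c\sigma)\times\{\sigma^2\}$, then $|u|<s$ on $\BB(p_j,2c\sigma)\times\{4\sigma^2\}$.
\end{claim}

We first choose $c$. The half-hyperplanes of an odd junction cannot lie in a closed half-space bounded by a hyperplane through the edge. Indeed, stationarity would then force them to form a multiple of that hyperplane. The odd junctions with at most $2\Theta_0$ half-hyperplanes and with $0\in L$ form a compact family. So there is a $b\in(0,1)$ such that each complementary wedge of each of them lies in
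\[
\{(w,y,z)\in\RR^{n-1}\times\RR\times\RR: z\ge b|y|\}
\]
in suitable orthonormal coordinates. Let
\[
\psi=\eps\Big(\frac{\tau-2}3+y^2-\frac{|w|^2}{2n}\Big)
\quad\text{on}\quad\{|y|\le1,\ |w|^2\le4n,\ 2\le\tau<5\},
\]
and let $\varphi=\psi-z$. If $\eps\le b/2$, then $\psi\le b|y|$ wherever $\tau=2$, $|y|=1$ or $|w|^2=4n$. If $\eps$ is small enough, then also
\begin{equation}\label{barrier}
\varphi_\tau=\eps/3<\eps-C\eps^3\le\tr_{(\nabla\varphi)^\perp}D^2\varphi.
\end{equation}
Fix such an $\eps$, and let $c=\eps/8$.

Suppose that the claim fails for a sequence of $j$, with values $s_j$ and $\sigma_j$. Rescale parabolically about $(p_j,0)$ by $1/\sigma_j$. Let $A_j$ be the image of $\{|u|\ge s_j\}$, and let $K_j$ be the image of the support of $\mu$. These are disjoint weak set flows. By Claim~\ref{points} and \eqref{static}, we may assume that in the region $\tau>1$ they converge to a weak set flow $A$ and to $J\times(1,\infty)$, where $J=\spt V'$ is a union of half-hyperplanes with edge $L\ni0$. By Theorem~\ref{contact},
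\[
Z=A\cap(J\times(1,\infty))
\]
is a weak set flow. By hypothesis and (W3), $A$ is disjoint from $\BB(0,c/2)$ during some time interval $(1,1+c')$.

We show that $Z$ is empty. Suppose that $(x_1,\tau_1)\in Z$ with $x_1$ in one of the open half-hyperplanes $\Pi$ of $J$. Choose a smooth connected open set $D\Subset\Pi$ that contains $x_1$ and meets $\BB(0,c/2)$. Choose $\tau_0\in(1,1+c')$ with $\tau_0<\tau_1$. Let $h$ solve the heat equation in $D$ with zero boundary values, and with nonnegative, nonzero data at time $\tau_0$ supported in $D\cap\BB(0,c/2)$. Then $h(x_1,\tau_1)>0$. So for small $\gamma>0$, the function $h-\gamma/(\tau_1+1-\tau)$ attains a positive maximum on $Z\cap(\overline D\times[\tau_0,\tau_1+1))$, at a point with $x\in D$ and $\tau>\tau_0$. Extend this function to be constant in the normal direction, and add a large multiple of $\dist(\cdot,\Pi)^2$. Definition~\ref{wsfdef} then gives $h_\tau>\Delta h$ at that point, which is false. Thus $Z\subset L\times(1,\infty)$. But now $\dist(\cdot,L)^2$ is constant on $Z$ and violates Definition~\ref{wsfdef} at any point of $Z$. So $Z$ is empty.

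It follows that the part of $A$ in each component of $\RR^{n+1}\setminus J$ is itself a weak set flow for $\tau>1$. Since $J\supseteq\spt V$, it lies in $\{z\ge b|y|\}$ in suitable coordinates. On this part of $A$, we have $\varphi\le0$ along the parabolic boundary of the domain of $\psi$. By \eqref{barrier} and (W1), the function $\varphi-\gamma/(5-\tau)$ has no interior maximum there, for any $\gamma>0$. Hence $z\ge\psi$ on this part of $A$, throughout the domain of $\psi$. At time $4$, we have $\psi\ge\eps/3>2c$ on the unit ball. So $A$ is disjoint from $\overline{\BB(0,2c)}\times\{4\}$, and therefore so is $A_j$ for large $j$. This contradiction proves Claim~\ref{doubling}.

To finish, fix a large $j$, and let $s>0$. Since $u$ is continuous and $u(p_j,0)=0$, the hypothesis of Claim~\ref{doubling} holds for $\sigma=2^{-k}r_j$ when $k$ is large. By induction, it holds for $\sigma=r_j$. As $s$ was arbitrary, $u=0$ on $\BB(p_j,cr_j)\times\{r_j^2\}$. So the level set flow has interior at time $r_j^2$, which is the desired contradiction.

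Hence $\partial[W]=0$. A compactly supported mod $2$ cycle of finite mass and codimension one is the boundary of a bounded set of finite perimeter. This proves Theorem~\ref{junction}.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\thesection\arabic{theorem}}
\setcounter{theorem}{0}

\section{Contact sets of weak set flows}\label{wsf}

We use the viscosity form of the definition of weak set flow. It is equivalent to the avoidance form used in \cite{HW}; see \cite{Ilm93,AS,HW2}. For a symmetric matrix $S$, let $\tr_nS$ be the sum of its $n$ smallest eigenvalues.

\begin{definition}\label{wsfdef}
A relatively closed subset $Z$ of $\RR^{n+1}\times(t_1,t_2)$ is a {\bf weak set flow} if
\[
\varphi_t\ge\tr_nD^2\varphi
\]
whenever $\varphi$ is smooth, at every point where $\varphi|Z$ has a local maximum.
\end{definition}

The sets $\{u\ge s\}$ and $\{u\le s\}$ are weak set flows for $t>0$. The following facts are standard.
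\begin{enumerate}
\item[(W1)] At a local maximum where $\nabla\varphi\ne0$, we have $\varphi_t\ge\tr_{(\nabla\varphi)^\perp}D^2\varphi$. (Normalize the maximum to be $0$, replace $\varphi$ by $\varphi+\Lambda\varphi^2$, and let $\Lambda\to\infty$.)
\item[(W2)] Finite unions, subsets that are both relatively open and closed, and local Hausdorff limits of weak set flows are weak set flows.
\item[(W3)] If $(x,t)\in Z$ and $t_1<t'<t$, then there is a point $(x',t')\in Z$ with $|x-x'|^2\le2n(t-t')$. (Compare with shrinking spheres.)
\item[(W4)] If $\overline Z$ meets time $t_1$ in a compact set of $\Hh^n$ measure zero, then $Z$ is empty. (Such a set lies inside smooth hypersurfaces of arbitrarily small area, and these become extinct by time $C\,(\text{area})^{2/n}$ \cite{ES3}.)
\end{enumerate}

\begin{theorem}\label{contact}
Suppose that $A_j$ and $K_j$ are disjoint weak set flows that converge locally in the Hausdorff sense to $A$ and $K$. Then $A\cap K$ is a weak set flow.
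\end{theorem}

\begin{proof}
Suppose that $\varphi|(A\cap K)$ has a local maximum at $X_0$. We may assume that $X_0$ is the only maximum point in a compact neighborhood $N$. By (W3), there are points $(x_j,t_j)\in A_j$ and $(y_j,t_j)\in K_j$, with the same time coordinate, that converge to $X_0$. Choose $\Lambda_j\to\infty$ with $\Lambda_j|x_j-y_j|^{1/2}\to0$, and maximize
\[
\varphi(x,t)-\Lambda_j|x-y|^{1/2}
\]
over $(x,t)\in A_j\cap N$ and $(y,t)\in K_j\cap N$. The maximum is at least $\varphi(X_0)-o(1)$, so the maximizing points converge to $X_0$.

Consider a maximizer for large $j$. Since the flows are disjoint, $d=|x-y|>0$. Let $e=(x-y)/d$ and $\Psi=\Lambda_j|x-y|^{1/2}-\varphi(x,t)$. Then $\nabla_y\Psi$ is parallel to $e$, and
\[
\nabla_x\Psi=\tfrac12\Lambda_jd^{-1/2}e-\nabla\varphi
\]
makes an angle $\vartheta$ with $e$ that tends to $0$ as $j\to\infty$. Choose orthonormal bases $(e_i)$ of $(\nabla_x\Psi)^\perp$ and $(f_i)$ of $e^\perp$ such that $e_i=f_i$ for $i<n$ and $e_n=\cos\vartheta\,f_n-\sin\vartheta\,e$.

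Apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} to the indicator functions of $A_j$ and $K_j$. Adding the two inequalities given by (W1), we obtain
\[
-\varphi_t=\Psi_t\le\sum_{i=1}^nD^2\Psi\big((e_i,f_i),(e_i,f_i)\big).
\]
The right side equals
\[
\tfrac12\Lambda_jd^{-3/2}\Big((1-\cos\vartheta)^2-\tfrac12\sin^2\vartheta\Big)-\sum_{i=1}^nD^2\varphi(e_i,e_i).
\]
The first term is nonpositive when $\cos\vartheta\ge1/3$. Hence $\varphi_t\ge\tr_nD^2\varphi$ at $(x,t)$. Now let $j\to\infty$.
\end{proof}

\section{Varifolds mod $2$}\label{mod2}
\setcounter{theorem}{0}

All varifolds in this appendix are integral $n$-varifolds in $\RR^{n+1}$ with a common bound on area ratios. Let $S_V$ be the set where $V$ has odd multiplicity, and let $[V]$ be the corresponding mod $2$ chain. For a ball $B$, let
\[
\Phi(V,B)=\inf_E\Hh^n\big((S_V\sd\partial^*E)\cap B\big),
\]
where $E$ ranges over sets of locally finite perimeter. Let $\omega_n$ be the volume of the unit $n$-ball. We say that $V$ is {\bf odd} in $\BB(x,r)$ if $\Phi(V,\BB(x,r))\ge\eta r^n$. Here $\eta<\omega_n/2$ is a small dimensional constant, which is chosen in the proof of Lemma~\ref{cubes}.

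If $V$ is a junction with edge $L$, then $\Phi(V,B)=0$ unless $V$ is an odd junction and $B$ meets $L$. If $V$ is an odd junction and $x\in L$, then
\begin{equation}\label{oddjunction}
\Phi(V,\BB(x,r))\ge\tfrac12\omega_nr^n.
\end{equation}
Indeed, almost every circle of rotation about $L$ meets $S_V$ an odd number of times and $\partial^*E$ an even number of times. So it meets $S_V\sd\partial^*E$, and \eqref{oddjunction} follows because rotation onto a half-hyperplane is a $1$-Lipschitz map.

\begin{lemma}\label{continuity}
Suppose that $V_j\to V$, and that the mean curvature of $V_j$ tends to zero locally in $L^2$. Then $\Phi(V_j,B)\to\Phi(V,B)$ for every ball $B$.
\end{lemma}

\begin{proof}
Let $\eps>0$. At $V$-almost every point $x$, the varifold $V$ has a tangent plane of some multiplicity $q$. We use Brakke's Lipschitz approximation theorem \cite[5.4]{Bra} in the following form. If a varifold is close enough to a plane of multiplicity $q$ in $\BB(x,7r)$, and has small enough mean curvature in the scale-invariant $L^2$ norm, then in $\BB(x,r)$ it agrees, up to mass $\eps r^n$, with the sum of the graphs of $q$ functions of Lipschitz constant at most $1$ and height at most $\eps r$.

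For small $r$ this applies to $V$, and then for large $j$ it applies to $V_j$. Consider the $2q$ regions between these graphs and the plane at height $-\eps r$, over the disk of radius $(1-\eps)r$. Their symmetric difference $G$ satisfies
\[
\Hh^n\big((S_{V_j}\sd S_V\sd\partial^*G)\cap\BB(x,r)\big)\le C\eps r^n\le C\eps V(\BB(x,r)).
\]
By Vitali's theorem, finitely many disjoint balls of this kind cover $\overline B$ up to $V$-measure $\eps$. For large $j$, they cover it up to $V_j$-measure $2\eps$. Let $G_j$ be the union of the corresponding sets $G$. Replacing a competitor $E$ by $E\sd G_j$ shows that $|\Phi(V_j,B)-\Phi(V,B)|\le C\eps$ for large $j$.
\end{proof}

For each $\delta>0$, fix a grid of cubes of side $\delta$ whose faces have $V$-measure zero. For a cube $Q$ of the grid, let $B_Q$ be the concentric ball of radius $2\sqrt{n+1}\,\delta$. It contains all the cubes that touch $Q$. We call $Q$ {\bf odd} if $V$ is odd in $B_Q$, and {\bf even} otherwise.

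\begin{lemma}\label{cubes}
Let $\Omega$ be a bounded open set, and let $N(\delta)$ be the number of odd cubes that meet $\Omega$. If $\liminf_{\delta\to0}\delta^{n-1}N(\delta)=0$, then $\partial[V]=0$ in $\Omega$.
\end{lemma}

\begin{proof}
All sums below are over cubes that meet $\Omega$. Write $S=S_V$. We first show that
\begin{equation}\label{sum}
\sum_Q\Phi(V,B_Q)\to0\qquad\text{as }\delta\to0.
\end{equation}
Near almost every point, $S$ agrees with a $C^1$ hypersurface up to a set of density zero. So given $\eps>0$, there is a set $S_\eps\subset S$, containing all but measure $\eps$ of the part of $S$ near $\Omega$, such that
\[
\Phi(V,\BB(x,\rho))\le\eps\rho^n\quad\text{and}\quad\Hh^n(S\cap\BB(x,\rho))\ge\tfrac12\omega_n\rho^n
\]
for all $x\in S_\eps$ and all $\rho$ below a fixed radius. At most $C\delta^{-n}$ of the balls $B_Q$ meet $S_\eps$, and each of them contributes at most $C\eps\delta^n$. The other balls contribute at most $C\eps$ in total, since $\Phi(V,B_Q)\le\Hh^n(S\cap B_Q)$. This proves \eqref{sum}.

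For each even cube $Q$, choose a set $E_Q$ whose error
\[
e_Q=\Hh^n\big((S\sd\partial^*E_Q)\cap B_Q\big)
\]
is at most $C\eta\delta^n$ and at most $\Phi(V,B_Q)+\delta^{n+2}$. For each odd cube, let $E_Q=\emptyset$.

Suppose that two even cubes $Q$ and $Q'$ share a face $F$. The set $E_Q\sd E_{Q'}$ has perimeter at most $e_Q+e_{Q'}$ in $B_Q\cap B_{Q'}$. By the relative isoperimetric and trace inequalities, there is a constant $\chi_F\in\{0,1\}$ such that the indicator function of $E_Q\sd E_{Q'}$ equals $\chi_F$ outside a set of volume $C\eta\delta^{n+1}$ in the cubes touching both $Q$ and $Q'$, and such that its traces on $F$ equal $\chi_F$ outside a set of area $C(e_Q+e_{Q'})$. For faces of odd cubes, let $\chi_F=0$.

Consider four even cubes around a face of codimension two. The indicator functions of the four successive symmetric differences sum to zero mod $2$. We choose $\eta$ so small that the four exceptional sets cannot cover the cubes. Then the four constants $\chi_F$ also sum to zero mod $2$. Hence the boundary of the mod $2$ chain $Y=\sum_F\chi_F[F]$ lies, within $\Omega$, in the codimension two faces of odd cubes. Its mass in $\Omega$ is at most $CN(\delta)\delta^{n-1}$.

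Let $E=\bigcup_Q(E_Q\cap Q)$. Comparing boundaries inside the cubes and across their faces, we find that
\[
[V]=\partial[E]+Y+R\quad\text{in }\Omega,
\]
where $R$ has mass at most $C\sum_{Q\text{ even}}e_Q+CN(\delta)\delta^n$. Thus $\partial[V]=\partial Y+\partial R$ in $\Omega$. By \eqref{sum} and the hypothesis, the masses of $\partial Y$ and $R$ tend to zero along a sequence $\delta\to0$. So the flat seminorm of $\partial[V]$ in $\Omega$ is zero.
\end{proof}

\end{document}
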